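\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gS}{\mathcal{S}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gT}{\mathcal{T}}
\newcommand{\gU}{\mathcal{U}}
\newcommand{\gW}{\mathcal{W}}
\newcommand{\gZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\linv}[1]{\overleftarrow{#1}}
\newcommand{\rinv}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
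\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On reduction of symplectic $Q$-manifolds at curved and singular levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend reduction of symplectic $Q$-manifolds by homotopy Poisson Lie groups to groups that are not flat, to nonzero levels, and to actions that are neither regular nor free. In every degree, the reduced structure is the critical value of an explicit action functional.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic $Q$-manifold of degree $n$ amounts to a graded symplectic manifold with a function $\Theta$ of degree $n+1$ such that $\{\Theta,\Theta\}=0$. In the nonnegatively graded case, such a function encodes a Poisson structure when $n=1$ and a Courant algebroid when $n=2$ \cite{royt}. Both structures can therefore be reduced by a graded form of the Marsden--Weinstein construction, as was done in \cite{cz,bcmz} for actions of differential graded Lie algebras (DGLAs).

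Mehta \cite{mehta} enlarged the class of symmetries to homotopy Poisson Lie groups, which also include Poisson Lie groups. His main result \cite[Theorems 5.3 and 7.1]{mehta} concerns a $Q$-Hamiltonian action of such a group $\gG$ with moment map $\mu$. It says that the homological vector field descends to $\mu^{-1}(0)/\gG$, provided that $\gG$ is flat, $0$ is a regular value, and the action on $\mu^{-1}(0)$ is free. One may ask what happens for curved (that is, non-flat) groups, at other levels, and when the quotient is singular.

Later work has produced homological models of BFV type, extending \cite{ks}. Bonechi, Cabrera and Zabzine \cite{bcz} construct a charge in any degree by homological perturbation, assuming that $0$ is a regular value, and treat Poisson Lie groups explicitly by means of the dual group. Carvalho \cite{carvalho} obtains homotopy Poisson algebras from regular reduction data in degree $1$. Bursztyn and Carvalho \cite{bc} build a model for Hamiltonian DGLA actions in degree $2$ and compute its cohomology in the regular case. The perturbative construction relies on exactness of the Koszul complex. Without it, a $Q$-invariant constraint ideal need not admit any charge on the usual ghosts, as we show in Example \ref{ex:obstruction}.

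In this paper we address all three questions, in every degree $n\geq 0$. We reduce a \emph{pair} $\gS_+,\gS_-$ of $Q$-Hamiltonian spaces along the locus where their moment maps agree. Mehta's setting is the case where $\gS_-$ is a point, and flatness is exactly the condition that a point be $Q$-Hamiltonian. The results are the following.
\begin{enumerate}
\item The structure descends at a level $\xi$ if and only if the homological vector field of $\g^*[n]$ is tangent at $\xi$ to the coadjoint orbit (Theorem \ref{thm:levels}). Reduction at such a level is the case where $\gS_-$ is the orbit.
\item For every homotopy Poisson Lie group and every pair, a neighborhood of the zero section in $\gS_+\times\overline{\gS}_-\times T^*[n]\g[1]$ is canonically a symplectic $Q$-manifold (Theorem \ref{thm:main}). No flatness, regularity, freeness or properness is assumed. The Hamiltonian is given by a single formula.
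\item The same formula attaches a canonical differential graded (dg) Poisson algebra to the action of the group, again with no assumptions. In the regular case, it is quasi-isomorphic as a dg Poisson algebra to the algebra of functions on the smooth quotient (Theorem \ref{thm:comparison}). The extra cohomology of the group that BFV complexes usually carry does not appear, and the group may have any number of components.
\item Conversely, if a moment map is a surjective submersion and the structure descends for the pair $(\gS,\gS)$, then the group carries a unique compatible homotopy Poisson structure, possibly of infinite type (Proposition \ref{prop:converse}).
\end{enumerate}

Several ideas are borrowed. The use of pairs is suggested by derived geometry, where reduction is a Lagrangian intersection \cite{ptvv,ac,sheshko}. Hamilton--Jacobi equations as compatibility conditions between master Hamiltonians appear in the work of Voronov \cite{voronov}; see also \cite{js}. Our functional is a gauge-fixed AKSZ action on an interval, and Hamilton--Jacobi actions of such theories were studied by Cattaneo, Mnev and Wernli \cite{cmw}. The proofs below use none of these theories. In particular, we do not prove a comparison between our models and a derived quotient stack in the singular case.

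The paper is laid out in the following way. In \S\ref{sec:actions}, we restate the $Q$-Hamiltonian condition as an identity of functions and introduce pairs. Nonzero levels are the subject of \S\ref{sec:levels}. The main construction is in \S\ref{sec:charge}, and it is applied to homotopy Poisson Lie groups in \S\ref{sec:homological}. In \S\ref{sec:quotient}, we return to the smooth quotient. Examples are collected in \S\ref{sec:examples}.

\section{$Q$-Hamiltonian actions}\label{sec:actions}

Fix $n\geq 0$. Graded manifolds are $\Z$-graded and finite-dimensional. Their functions are smooth in the coordinates of degree zero and formal in the others, as in \cite{vysoky}. A \emph{point} is a point of the body, while expressions such as $f(xg)$ denote functions on a product of graded manifolds. Brackets written $\{\cdot,\cdot\}$ have degree $-n$, and $\{f,\cdot\}$ is a left derivation. We often use the fact that a locally constant function of nonzero degree vanishes.

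On a symplectic $Q$-manifold $\gS$ of degree $n$, we have $Q=\{\Theta,\cdot\}$ for a unique $\Theta$ of degree $n+1$, and $\{\Theta,\Theta\}=0$ \cite{royt}. We write $\overline{\gS}$ for the same $Q$-manifold with the opposite bracket. Its Hamiltonian is $-\Theta$.

Let $\gG$ be a graded Lie group with body $G$ and Lie algebra $\g$, and let $e_a$ be a homogeneous basis of $\g$. Let $\cP=\mathrm{S}(\g[-n])$ be the Poisson algebra of polynomials on $\g^*[n]$. We write $p_v$ for the linear function defined by $v\in\g$, and $p_a=p_{e_a}$. Each $F\in\cP$ has left- and right-invariant extensions $\linv{F}$, $\rinv{F}$ to $T^*[n]\gG$.

We recall the definitions of \cite[\S\S 3, 5, 7]{mehta}. A \emph{homotopy Poisson structure} on the group $\gG$ is a multiplicative, fiberwise polynomial function $\phi$ of degree $n+1$ on $T^*[n]\gG$ such that $\{\phi,\phi\}=0$. Right translation identifies $T^*[n]\gG$ with $\g^*[n]\times\gG$, and $\phi$ with an element $\kappa\in C^\infty(\gG)\otimes\cP$. Multiplicativity then reads
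\begin{equation}\label{eqn:cocycle}
\kappa(gh)=\kappa(g)+\Ad_g\kappa(h).
\end{equation}
The group is \emph{flat} if $\kappa(g)(0)=0$. There is a differential $\hd$ on $\cP$, a derivation of both the product and the bracket, such that $\{\phi,\linv{F}\}$ and $\{\phi,\rinv{F}\}$ are the left- and right-invariant extensions of $\hd F$. The derivative of $\kappa$ at the identity is
\begin{equation}\label{eqn:dkappa}
v\longmapsto-(-1)^{|v|}\,\hd p_v .
\end{equation}

Consider a Hamiltonian right action $\sigma:\gS\times\gG\to\gS$ with moment map $\mu$. Thus $v\in\g$ acts by $\{\mu^*p_v,\cdot\}$, and $(\mu^*F)(xg)=(\mu^*\Ad_gF)(x)$. Put $\tilde\mu=\mu\times 1:\gS\times\gG\to T^*[n]\gG$. Let $\Phi$ be the vector field on $\gS\times\gG$ that equals $Q$ on $C^\infty(\gS)$ and $\tilde\mu^*\{\phi,\cdot\}$ on $C^\infty(\gG)$. The action is \emph{$Q$-Hamiltonian} if $Q$ is $\mu$-related to $\hd$ and $\Phi$ is $\sigma$-related to $Q$.

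\begin{lemma}\label{lemma:law}
The action is $Q$-Hamiltonian if and only if
\begin{equation}\label{eqn:law}
\Theta(xg)=\Theta(x)+\kappa(g)(\mu(x)).
\end{equation}
\end{lemma}
\begin{proof}
We use the graded version of Weinstein's moment Lagrangian. Let $\Lambda\subset\gS\times T^*[n]\gG\times\overline{\gS}$ be the image of $(x,g)\mapsto(x,\tilde\mu(x,g),xg)$. If $y$ denotes the last component, then $\Lambda$ is cut out by the functions
\[
\mu^*p_v(x)-\rinv{p_v},\qquad f(y)-f(xg)\qquad(v\in\g,\ f\in C^\infty(\gS)).
\]
Their brackets vanish on $\Lambda$. For two functions of the first kind, this is because right-invariant extension reverses the bracket. For two of the second kind, it is because $x\mapsto xg$ is Poisson. For one of each kind, it is because the action of $v$ on $x$ and that of $\rinv{v}$ on $g$ agree on $f(xg)$. Counting dimensions, we see that $\Lambda$ is Lagrangian.

Apply the vector field $(Q,\{\phi,\cdot\},Q)$ to the functions above and restrict to $\Lambda$. The results are $Q\mu^*p_v-\mu^*\hd p_v$ and $\sigma^*Qf-\Phi\sigma^*f$. So the action is $Q$-Hamiltonian exactly when this vector field is tangent to $\Lambda$. That happens exactly when its Hamiltonian $\Theta(x)+\phi-\Theta(y)$ is locally constant on $\Lambda$, hence zero there.
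\end{proof}

In particular, a point is $Q$-Hamiltonian if and only if $\gG$ is flat. For any $\gG$, equation \eqref{eqn:cocycle} says that $(T^*[n]\gG,\phi)$ is $Q$-Hamiltonian for right multiplication, with $\mu^*F=\linv{F}$.

Let $\gS_+,\gS_-$ be a pair of $Q$-Hamiltonian spaces. We put
\[
\gS=\gS_+\times\overline{\gS}_-,\qquad\Theta=\Theta_+-\Theta_-,\qquad\mu=\mu_+-\mu_-,\qquad\mu_a=\mu^*p_a .
\]
The diagonal action on $\gS$ is Hamiltonian with moment map $\mu$, but in general it is not $Q$-Hamiltonian. Let $\cI\subset C^\infty(\gS)$ be the ideal generated by the $\mu_a$. Following \cite{sw}, let $\cR$ be the quotient by $\cI$ of the algebra of functions $f$ for which $f(xg)-f(x)$ lies in $\cI\cdot C^\infty(\gS\times\gG)$. Such functions satisfy $\{\cI,f\}\subseteq\cI$, and $\cR$ is a Poisson algebra.

\begin{dfn}
The pair is \emph{regular} if $0$ is a regular value of $\mu$ and $\gG$ acts freely and properly on $\gZ=\mu^{-1}(0)$, so that $\gZ$ is a principal bundle over $\gS_\red=\gZ/\gG$.
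\end{dfn}

For a regular pair, $\gS_\red$ is symplectic and $\cR=C^\infty(\gS_\red)$.

\begin{prop}\label{prop:pair}
For any pair, $\Theta$ defines an element $\Theta_\red\in\cR$ with $\{\Theta_\red,\Theta_\red\}=0$. In particular, $\gS_\red$ is a symplectic $Q$-manifold if the pair is regular.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:law}, $\Theta(xg)-\Theta(x)=\kappa(g)(\mu_+)-\kappa(g)(\mu_-)$, and this lies in the ideal generated by the $\mu_a$.
\end{proof}

The homotopy Poisson structure is also necessary for this conclusion.

\begin{prop}\label{prop:converse}
Let a graded Lie group $\gG$ have a Hamiltonian action on a symplectic $Q$-manifold $\gS$, with $\mu$ a surjective submersion. Suppose that $\Theta(x)-\Theta(y)$ is invariant on the submanifold $\mu(x)=\mu(y)$ of $\gS\times\overline{\gS}$. Then there is a unique function $\phi$ on $T^*[n]\gG$ for which \eqref{eqn:law} holds. It is multiplicative and satisfies $\{\phi,\phi\}=0$. It is fiberwise polynomial if $\g$ is concentrated in degrees $-n<i\leq 0$.
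\end{prop}
\begin{proof}
By hypothesis, $\Theta(xg)-\Theta(x)$ is constant on the fibers of the surjective submersion $\tilde\mu$. It is therefore $\tilde\mu^*\phi$ for a unique $\phi$. Computing $\Theta(xgh)$ in two ways gives \eqref{eqn:cocycle}. The function $\Theta(x)+\phi-\Theta(y)$ vanishes on the Lagrangian $\Lambda$, so its Poisson square $\{\phi,\phi\}$ does too. Thus $\tilde\mu^*\{\phi,\phi\}=0$, and $\{\phi,\phi\}=0$. Under the last hypothesis, the coordinates on $\gG$ have nonnegative degree and the $p_a$ have positive degree, so $\phi$ is polynomial in the $p_a$.
\end{proof}

\section{Reduction at other levels}\label{sec:levels}

Let $\xi$ be a point of $\g^*[n]$, with stabilizer $\gG_\xi$ and isotropy algebra $\g_\xi$. As for supergroups \cite{kostant}, the coadjoint orbit $\cO=\gG_\xi\backslash\gG$ is a symplectic manifold of degree $n$ with a Hamiltonian action. Its moment map is the immersion $\xi g\in\g^*[n]$, and $T_\xi\cO$ is the annihilator of $\g_\xi$.

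\begin{thm}\label{thm:levels}
Let $\gG$ be any homotopy Poisson Lie group, let $\gS$ be $Q$-Hamiltonian, and let $\xi$ be the image under $\mu$ of a point of $\gS$. The following are equivalent.
\begin{enumerate}
\item The vector field $\hd$ is tangent to $\cO$ at $\xi$; that is, $(\hd p_v)(\xi)=0$ for all $v\in\g_\xi$.
\item The function $\Theta$ is $\gG_\xi$-invariant modulo the ideal of $\mu^{-1}(\xi)$.
\item There is a symplectic homological vector field on $\cO$ for which $\cO$ is $Q$-Hamiltonian.
\end{enumerate}
If these hold, $\xi$ is a regular value, and $\gG_\xi$ acts freely and properly on $\mu^{-1}(\xi)$, then $\Theta$ makes $\mu^{-1}(\xi)/\gG_\xi$ a symplectic $Q$-manifold. It is the reduction of the pair $(\gS,\cO)$.
\end{thm}
\begin{proof}
Let $\chi(g)=\kappa(g)(\xi)$, a function of degree $n+1$ on $\gG$. By \eqref{eqn:cocycle},
\begin{equation}\label{eqn:chi}
\chi(gh)=\chi(g)+\kappa(h)(\xi g).
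\end{equation}
We show that each condition is equivalent to the vanishing of $\chi$ on $\gG_\xi$.

The restriction of $\chi$ to $\gG_\xi$ is additive. By \eqref{eqn:dkappa}, condition (1) says that its derivative at the identity is zero. This holds if and only if the restriction is locally constant, that is, zero.

By \eqref{eqn:law}, $\Theta(xg)-\Theta(x)$ is congruent to $\chi(g)$ modulo the ideal of $\mu^{-1}(\xi)$. Since $\mu^{-1}(\xi)$ contains a point, (2) is also equivalent to $\chi|_{\gG_\xi}=0$.

If (3) holds, then \eqref{eqn:law} for $\cO$, at $x=\xi$, gives $\chi|_{\gG_\xi}=0$. Conversely, suppose that $\chi|_{\gG_\xi}=0$. By \eqref{eqn:chi}, the formula $\Theta_\cO(\xi g)=\chi(g)$ defines a function on $\cO$ that satisfies \eqref{eqn:law}. Differentiating at the identity shows that $Q_\cO=\{\Theta_\cO,\cdot\}$ is related to $\hd$ by the moment map. That map is an immersion, so $Q_\cO^2=0$. Lemma \ref{lemma:law} now gives (3).

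For the last statement we use the usual shifting argument. The zero level of the pair $(\gS,\cO)$ is $\mu^{-1}(\xi)\times_{\gG_\xi}\gG$, and its quotient is $\mu^{-1}(\xi)/\gG_\xi$. Since $\Theta_\cO(\xi)=0$, the Hamiltonian of Proposition \ref{prop:pair} is the one induced by $\Theta$.
\end{proof}

At $\xi=0$, the three conditions say that $\gG$ is flat. If (1) fails, then at no point of $\mu^{-1}(\xi)$ can $Q$ be made tangent to the level by adding a vector tangent to the $\gG$-orbit.

\section{The Hamilton--Jacobi charge}\label{sec:charge}

This section involves no group. Let $V$ be a finite-dimensional graded vector space with linear coordinates $q^a$. Let $p_a$ be the momenta on $T^*[n+1]V$, so that $|p_a|=n+1-|q^a|$. We write $\partial_a$ for the \emph{left} derivative in $q^a$ and $\partial^a$ for the \emph{right} derivative in $p_a$. With this choice, a derivation $X$ of degree zero satisfies $XF=X(q^a)\,\partial_aF+\partial^aF\,X(p_a)$. The canonical bracket, of degree $-n-1$, is
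\[
[F,F']=\partial^aF\,\partial_aF'-(-1)^{(|F|-n-1)(|F'|-n-1)}\,\partial^aF'\,\partial_aF .
\]
On $T^*[n]V$ we call the coordinates $c^a$ and $b_a$, where $|c^a|=|q^a|$ and $|b_a|=|p_a|-1$. Its bracket is given by the same formula with $n$ in place of $n+1$. In particular, $\{b_a,\cdot\}=\partial/\partial c^a$.

Let $\gS_\pm$ be symplectic manifolds of degree $n$, and let $\gS=\gS_+\times\overline{\gS}_-$. We allow parameters in a $Q$-manifold $(\gT,\delta)$, whose functions are central for all brackets. The reader may take $\gT$ to be a point until \S\ref{sec:quotient}.

\begin{dfn}
A \emph{Hamilton--Jacobi system} consists of $\theta\in C^\infty(\gT)[q,p]$ of degree $n+2$ and $H_\pm\in C^\infty(\gT\times\gS_\pm)[q]$ of degree $n+1$ such that
\begin{align}
\delta\theta+\half[\theta,\theta]&=0,\label{eqn:mtheta}\\
\delta H_\pm+\half\{H_\pm,H_\pm\}+\theta(q,\partial H_\pm)&=0.\label{eqn:hj}
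\end{align}
In \eqref{eqn:hj}, the bracket is that of $\gS_\pm$, and $\partial_aH_\pm$ is substituted for $p_a$.
\end{dfn}

Put $h=\partial^a\theta\,b_a$, which has degree $n+1$. We seek functions $q^a(t)$, $p_a(t)$ and $\lambda_a$ on $\gT\times\gS\times T^*[n]V$, where $t\in[0,1]$ and $\lambda_a$ does not depend on $t$, such that
\begin{gather}
\dot q^a=\partial^ah,\qquad\dot p_a=\lambda_a-\partial_ah,\label{eqn:ode}\\
p_a(0)=\partial_aH_-(q(0)),\qquad p_a(1)=\partial_aH_+(q(1)),\qquad\int_0^1q^a\,dt=c^a.\label{eqn:bc}
\end{gather}

\begin{lemma}\label{lemma:bvp}
This problem has a solution near $b=0$, and its germ along $b=0$ is unique. The Taylor coefficients of the solution in $b$ are universal polynomials in $t$, $c$, and the coefficients of $\theta$ and $H_\pm$.
\end{lemma}
\begin{proof}
Regard $q_0=q(0)$, $\lambda$ and $b$ as independent coordinates over $\gT\times\gS$, and solve \eqref{eqn:ode} with $p(0)=\partial H_-(q_0)$. When expanded in the coordinates of nonzero degree, this is an ordinary differential equation on the body followed by a sequence of linear ones. At $b=0$ the solution is $q=q_0$, $p=p(0)+t\lambda$. It therefore exists on $[0,1]$ in a neighborhood of $b=0$. Consider the map
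\[
(q_0,\lambda,b)\longmapsto\Bigl(\int_0^1q\,dt,\ p(1)-\partial H_+(q(1)),\ b\Bigr)
\]
over $\gT\times\gS$. It preserves $b$. On $b=0$ it is the diffeomorphism $(q_0,\lambda)\mapsto(q_0,\lambda+\partial H_-(q_0)-\partial H_+(q_0))$. By the inverse function theorem, it is a diffeomorphism between neighborhoods of $b=0$. The preimage of $(c,0,b)$ gives the solution.

The solution satisfies
\begin{align*}
q^a(t)&=c^a+\int_0^t\partial^ah\,ds-\int_0^1(1-s)\,\partial^ah\,ds,\\
p_a(t)&=(1-t)\,\partial_aH_-(q(0))+t\,\partial_aH_+(q(1))-\int_0^t\partial_ah\,ds+t\int_0^1\partial_ah\,ds .
\end{align*}
Since $h$ is linear in $b$, the path modulo $(b)^k$ determines first $q$ and then $p$ modulo $(b)^{k+1}$. Finally, $\lambda$ is given by
\begin{equation}\label{eqn:lambda}
\lambda_a=p_a(1)-p_a(0)+\int_0^1\partial_ah\,dt .\qedhere
\end{equation}
\end{proof}

\begin{dfn}
The \emph{charge} of the system is the function of degree $n+1$
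\begin{equation}\label{eqn:charge}
\Omega=H_+(q(1))-H_-(q(0))+\int_0^1\bigl(h-\dot q^ap_a\bigr)\,dt,
\end{equation}
evaluated on the solution of \eqref{eqn:ode} and \eqref{eqn:bc}.
\end{dfn}

This is the critical value of \eqref{eqn:charge} among paths for which $q$ has mean $c$, and $\lambda$ is the Lagrange multiplier.

\begin{lemma}\label{lemma:variation}
The left derivative of $\Omega$ in $c^a$ is $\lambda_a$, and its right derivative in $b_a$ is $\int_0^1\partial^a\theta\,dt$. If $X$ is a vector field on $\gT\times\gS$, then
\begin{equation}\label{eqn:variation}
X\Omega=(XH_+)(q(1))-(XH_-)(q(0))+\int_0^1\partial^a(X\theta)\,b_a\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be any vector field on $\gT\times\gS\times T^*[n]V$. After multiplying by an auxiliary graded parameter, we may assume that $X$ has degree zero. The part of $X\Omega$ that comes from varying the path is
\[
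Xq^a(1)\,\partial_aH_+-Xq^a(0)\,\partial_aH_-+\int_0^1\Bigl(Xq^a\,\partial_ah-X\dot q^a\,p_a+(\partial^ah-\dot q^a)\,Xp_a\Bigr)dt .
\]
Integrate the term containing $X\dot q^a$ by parts. The boundary terms cancel by \eqref{eqn:bc}. By \eqref{eqn:ode}, what remains is $\int_0^1Xq^a\,\lambda_a\,dt=X(c^a)\lambda_a$. The rest of $X\Omega$ comes from the explicit dependence of $H_\pm$ and $h$ on $\gT$, $\gS$ and $b$, and this gives the other formulas.
\end{proof}

In particular,
\begin{equation}\label{eqn:firstorder}
\Omega=H_+(c)-H_-(c)+\int_0^1\partial^a\theta\bigl(c,(1-t)\partial H_-(c)+t\,\partial H_+(c)\bigr)\,dt\;b_a+O(b^2).
\end{equation}

\begin{thm}\label{thm:master}
The charge of any Hamilton--Jacobi system satisfies $\delta\Omega+\half\{\Omega,\Omega\}=0$ on its domain in $\gT\times\gS\times T^*[n]V$.
\end{thm}
\begin{proof}
Write $\theta_t=\theta(q(t),p(t))$, and split the bracket into the part $\{\cdot,\cdot\}_\gS$ and the part $\{\cdot,\cdot\}_V$ that comes from $T^*[n]V$. Apply \eqref{eqn:variation} to $\delta$ and to coordinate vector fields on $\gS_\pm$. Using \eqref{eqn:hj} and \eqref{eqn:bc}, we obtain
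\begin{equation}\label{eqn:half1}
\delta\Omega+\half\{\Omega,\Omega\}_\gS=\theta_0-\theta_1+\int_0^1\partial^a(\delta\theta)\,b_a\,dt .
\end{equation}
By Lemma \ref{lemma:variation}, we also have $\half\{\Omega,\Omega\}_V=\int_0^1\partial^a\theta\,\lambda_a\,dt$.

Next we compute the change of $\theta$ along the path. By \eqref{eqn:ode},
\[
\tfrac{d}{dt}\theta_t=\partial^ah\,\partial_a\theta+\partial^a\theta\,(\lambda_a-\partial_ah)=[h,\theta]+\partial^a\theta\,\lambda_a .
\]
Treating the $b_a$ as central for $[\cdot,\cdot]$, we have $h=[\theta,q^ab_a]$. The Jacobi identity and \eqref{eqn:mtheta} give
\[
[h,\theta]=-[\theta,[\theta,q^ab_a]]=-\half[[\theta,\theta],q^ab_a]=\partial^a(\delta\theta)\,b_a .
\]
Hence $\theta_1-\theta_0=\int_0^1\partial^a(\delta\theta)\,b_a\,dt+\half\{\Omega,\Omega\}_V$. Substituting this in \eqref{eqn:half1} proves the theorem.
\end{proof}

\begin{remark}
When $\gT$ is a point, solutions of \eqref{eqn:mtheta} include the $L_\infty$-bialgebras and quasi-bialgebras of \cite{kravchenko} that have finitely many operations. The terms of $H_\pm$ of higher order in $q$ allow the moment maps to respect the structure only up to homotopy. Theorem \ref{thm:master} covers all of these cases.
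\end{remark}

\section{Homological reduction}\label{sec:homological}

Let $\gS_\pm$ be a pair of $Q$-Hamiltonian spaces for a homotopy Poisson Lie group $\gG$. Take $V=\g[1]$, so that $|q^a|=1-|e_a|$ and the momenta $p_a$ are the generators of $\cP$. We extend $\hd$ and the bracket of $\cP$ linearly over the $q^a$ and $C^\infty(\gT)$. Given $r\in C^\infty(\gT)\otimes\cP$ of degree $n+1$, put
\begin{equation}\label{eqn:system}
\tau=q^ap_a+r,\qquad\theta=-(\delta+\hd)\tau-\half\{\tau,\tau\},\qquad H_\pm=\Theta_\pm+\mu_\pm^*\tau .
\end{equation}
The term $r$ is a twist in the sense of Drinfeld, and it will be needed in \S\ref{sec:quotient}.

\begin{lemma}\label{lemma:system}
The functions \eqref{eqn:system} form a Hamilton--Jacobi system.
\end{lemma}
\begin{proof}
We have $\partial_aH_\pm=\mu_\pm^*p_a$. The map $\mu_\pm^*$ preserves brackets and intertwines $\hd$ with $\{\Theta_\pm,\cdot\}$. Therefore $\delta H_\pm+\half\{H_\pm,H_\pm\}=-\mu_\pm^*\theta$, which is \eqref{eqn:hj}.

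Let $D=\hd+\{\tau,\cdot\}$. This is a derivation of degree $1$ that kills the $q^a$ and $C^\infty(\gT)$. Since $-\theta$ is the curvature of $\tau$, the Bianchi identity gives $\delta\theta+D\theta=0$. Differentiating \eqref{eqn:system}, we find
\begin{equation}\label{eqn:dtheta}
\partial_a\theta=-(-1)^{|q^a|}Dp_a .
\end{equation}
As $|\partial^a\theta|=|q^a|+1$, it follows that
\[
D\theta=(-1)^{|q^a|+1}\,\partial^a\theta\,Dp_a=\partial^a\theta\,\partial_a\theta=\half[\theta,\theta].
\]
This proves \eqref{eqn:mtheta}.
\end{proof}

Taking $\gT$ to be a point and $r=0$, we obtain the following from Theorem \ref{thm:master}.

\begin{thm}\label{thm:main}
Let $\gG$ be any homotopy Poisson Lie group of degree $n$, and let $\gS_\pm$ be any pair of $Q$-Hamiltonian spaces. Then the charge \eqref{eqn:charge} makes a neighborhood of $b=0$ in $\gS_+\times\overline{\gS}_-\times T^*[n]\g[1]$ into a symplectic $Q$-manifold of degree $n$. Its germ along $b=0$ involves no choices, its Taylor series lies in $C^\infty(\gS)[c][[b]]$, and
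\[
\Omega=\Theta_+-\Theta_-+c^a\mu_a+O(b).
\]
\end{thm}

The theorem applies to $\gS_-=\cO$ at every level allowed by Theorem \ref{thm:levels}, whether or not that level is regular.

\section{The quotient revisited}\label{sec:quotient}

The charge of Theorem \ref{thm:main} only sees the infinitesimal action. To take the group into account, we would like to pass to basic elements for the body $G$. However, $G$ does not preserve $\Theta$. We correct this with a twist $r$ that varies over the universal $G$-bundle.

For $m\geq 0$, let $E_m$ be the manifold of tuples $(u_0,\dots,u_m;g_0,\dots,g_m)$ with $u_i\in\R$, $\sum u_i=1$ and $g_i\in G$. As in \cite{dupont}, a \emph{form on $E$} is a sequence of forms $\alpha_m$ on $E_m$ such that the restriction of $\alpha_m$ to $u_i=0$ is the pullback of $\alpha_{m-1}$ by the map that omits $(u_i,g_i)$. Let $\ell_g$ denote left multiplication of all the $g_i$ by $g$, and let $v_E$ be the generator of this action for $v\in\g_0$. By \eqref{eqn:cocycle}, the function
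\begin{equation}\label{eqn:r}
r=\sum_iu_i\,\kappa(g_i)\qquad\text{satisfies}\qquad\ell_g^*r=\kappa(g)+\Ad_gr .
\end{equation}

Let $\widetilde{\cB}$ be the graded Poisson algebra whose homogeneous elements are series $F=\sum_{j\geq0}F_j$ of the following kind. The term $F_j$ is a polynomial in $c$ and $b$, of order exactly $j$ in $b$. Its coefficients are forms on $E$ of bounded form degree that depend on $\gS$, that is, compatible sequences of functions on $T[1]E_m\times\gS$.

Apply Lemma \ref{lemma:system} with $\gT=T[1]E_m$, with $\delta$ the de Rham differential, and with $r$ as in \eqref{eqn:r}. By Lemma \ref{lemma:bvp}, the Taylor series of the resulting charges define an element $\Omega\in\widetilde{\cB}$. By Theorem \ref{thm:master}, $d=\delta+\{\Omega,\cdot\}$ is a differential.

The group $G$ acts on $C^\infty(\gS)$ by $(g\cdot f)(x)=f(xg)$, on $p$ and $b$ by the adjoint action, and dually on $q$ and $c$. For $v=v^ae_a$, we write $b_v=v^ab_a$ and $\partial_v=v^a\partial_a$. For $v\in\g_0$, put $\iota_v=\{b_v,\cdot\}-i_{v_E}$, where $i_{v_E}$ is contraction. We call $F$ \emph{equivariant} if $\ell_g^*F=g\cdot F$ for all $g\in G$. We call it \emph{basic} if, in addition, $\iota_vF=0$ for all $v\in\g_0$.

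\begin{lemma}\label{lemma:basic}
For any pair, the basic elements form a dg Poisson subalgebra $\cB_\gG$ of $(\widetilde{\cB},d)$.
\end{lemma}
\begin{proof}
The basic elements are closed under product and bracket, so we need only consider $d$.

By \eqref{eqn:law} and \eqref{eqn:r}, the function $H=\Theta+\mu^*\tau$ of any $Q$-Hamiltonian space is equivariant. Hence so is $\mu^*\theta=-\delta H-\half\{H,H\}$. For the space $T^*[n]\gG$, the map $\mu^*$ is injective, and so $\theta$ is equivariant. The construction of \S\ref{sec:charge} commutes with linear automorphisms of $V$ and with diffeomorphisms of $\gT$ and $\gS_\pm$. Therefore $\Omega$ is equivariant, and $d$ preserves equivariance.

Let $v\in\g_0$. Equation \eqref{eqn:dtheta} gives
\[
\partial_v\theta=\hd p_v+\{r,p_v\}-q^ap_{[v,e_a]} .
\]
Differentiating \eqref{eqn:r} and using \eqref{eqn:dkappa} gives
\[
i_{v_E}\theta=-v_E(r)=\hd p_v+\{r,p_v\}.
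\]
Also $i_{v_E}H_\pm=0$. By Lemma \ref{lemma:variation}, \eqref{eqn:lambda} and \eqref{eqn:bc},
\[
\iota_v\Omega=\mu^*p_v+\int_0^1\partial^a\bigl(\partial_v\theta-i_{v_E}\theta\bigr)\,b_a\,dt=\mu^*p_v-c^ab_{[v,e_a]} .
\]
The bracket with this function is the infinitesimal action of $v$ on $C^\infty(\gS)$, $b$ and $c$. Consequently
\[
(\iota_vd+d\iota_v)F=v\cdot F-L_{v_E}F,
\]
which vanishes when $F$ is equivariant. Thus $d$ preserves basic elements.
\end{proof}

The algebra $\cB_\gG$ depends on no choices. It recovers the smooth quotient in the following strong sense.

\begin{thm}\label{thm:comparison}
Let $\gG$ be any homotopy Poisson Lie group, and suppose that the pair $\gS_\pm$ is regular. Then there is a canonical dg Poisson subalgebra $\cN\subseteq\cB_\gG$, and there are quasi-isomorphisms of dg Poisson algebras
\[
\cB_\gG\longleftarrow\cN\longrightarrow\bigl(C^\infty(\gS_\red),\{\Theta_\red,\cdot\}\bigr).
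\]
\end{thm}
\begin{proof}
Let $\pi$ be the map on $\widetilde{\cB}$ that sets $b=0$ and restricts to $\gZ$. Let $\widetilde{\cJ}$ be its kernel, and let $\cJ=\widetilde{\cJ}\cap\cB_\gG$. Let $\cC$ be the algebra of basic forms on $E$ with values in $C^\infty(\gZ)[c]$.

\emph{Step 1: $\cJ$ is acyclic and $\cB_\gG/\cJ=\cC$.} The only part of $d$ that lowers the order in $b$ is the Koszul differential $\partial$, given by $\partial b_a=\pm\mu_a$. There are linear operators $\varepsilon:C^\infty(\gZ)\to C^\infty(\gS)$ and $s$ on $C^\infty(\gS)[b]$, the latter raising the order by one, such that
\begin{equation}\label{eqn:koszul}
\pi\varepsilon=1,\qquad\partial s+s\partial=1-\varepsilon\pi .
\end{equation}
Indeed, near a point of $\gZ$ the $\mu_a$ are part of a coordinate system. There we let $\varepsilon$ be the extension that is constant in $\mu$, and we let $s$ be the Poincar\'e lemma operator for the scaling of $(\mu,b)$. Near any other point, some $\mu_a$ of degree zero is invertible, and we take $\varepsilon=0$ and $s=\pm\mu_a^{-1}b_a$. A partition of unity glues these operators, because $\partial$ and $\pi$ are $C^\infty(\gS)$-linear. The resulting operators preserve smooth dependence on parameters.

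Now replace $s$ by $\sum_iu_i\,g_i\,s\,g_i^{-1}$, extended linearly over $c$ and over forms, and do the same for $\varepsilon$. The new operators still satisfy \eqref{eqn:koszul}. They respect the compatibility conditions on $E$ and preserve basic elements. In particular, $\pi$ maps $\cB_\gG$ onto $\cC$.

By \eqref{eqn:koszul}, the ideal $\widetilde{\cJ}$ is generated by the $\mu_a$ and $b_a$, so it is closed under the bracket. Since $db_a\equiv\pm\mu_a$ modulo $(b)$ and $d^2b_a=0$, it is also preserved by $d$. Let $F\in\cJ$ be a cocycle with lowest term $F_j$. Then $\partial F_j=0$ and $\pi F_j=0$, so $F_j=\partial sF_j$. Thus $F-d(sF_j)$ is a cocycle in $\cJ$ of order greater than $j$. Iterating, we obtain a series in $\cJ$ whose differential is $F$.

\emph{Step 2: the inclusion $C^\infty(\gS_\red)\to\cC$ is a quasi-isomorphism.} By \eqref{eqn:firstorder}, the differential of $\cC$ is determined by
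\[
f\longmapsto\delta f+\{H_+(c)-H_-(c),f\},\qquad c^a\longmapsto\partial^a\theta(c,\mu_+).
\]
The function $H_+(c)-H_-(c)-\Theta$ lies in the ideal generated by the $\mu_a$. So $C^\infty(\gS_\red)$ is a subcomplex, with differential $\{\Theta_\red,\cdot\}$.

Define the \emph{weight} to be the form degree plus the polynomial degree in $c$. Every element of $\cC$ has bounded weight. By \eqref{eqn:system}, the differential is the sum of $d_0=\delta+d_{\mathrm{CE}}$, which raises the weight by one, and terms that do not raise it. Here $d_{\mathrm{CE}}$ is the Chevalley--Eilenberg differential of $\g$ with coefficients in $C^\infty(\gZ)$. By descending induction on the top weight of a cocycle, it suffices to show that the cohomology of $(\cC,d_0)$ is $C^\infty(\gS_\red)$.

Since $d_0$ is $C^\infty(\gS_\red)$-linear, we may work over an open set $\gW$ on which $\gZ=\gW\times\gG$. Identify the $c^a$ with the components of the Maurer--Cartan form. Then $d_0$ is the de Rham differential of $E\times\gG$, with parameters in $\gW$. The elements of $\cC$ are the forms that are basic for the $G$-action $(e,y)\mapsto(\ell_ge,yg^{-1})$.

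Let $\gU\subset\gG$ be a submanifold complementary to $G$ whose body is the identity. By the inverse function theorem, multiplication $\gU\times G\to\gG$ is a diffeomorphism. The basic forms are therefore the forms on $E\times\gU$. Scaling the coordinates contracts $\gU$. The maps
\[
[0,1]\times E_m\to E_{m+1},\qquad(t,u;g)\longmapsto((1-t)u,\,t\,;\,g,\,1)
\]
respect the compatibility conditions and contract $E$. The associated homotopy operators show that the cohomology is $C^\infty(\gW)$, in weight zero.

\emph{Step 3: brackets.} Let $\cN$ consist of the $F\in\cB_\gG$ with $\pi F\in C^\infty(\gS_\red)$. Such an $F$ is the sum of an element of $\widetilde{\cJ}$ and a function $f\in C^\infty(\gS)$ whose restriction to $\gZ$ is invariant. We have $\{f,\widetilde{\cJ}\}\subseteq\widetilde{\cJ}$ and $\{\widetilde{\cJ},\widetilde{\cJ}\}\subseteq\widetilde{\cJ}$. It follows that $\cN$ is a dg Poisson subalgebra and that $\pi:\cN\to C^\infty(\gS_\red)$ is a surjective morphism of dg Poisson algebras. Its kernel $\cJ$ is acyclic by Step 1. The quotient $\cB_\gG/\cN=\cC/C^\infty(\gS_\red)$ is acyclic by Step 2.
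\end{proof}

\begin{remarks}
In two cases, $E$ can be dispensed with.
\begin{enumerate}
\item Omit $E$ and the basic condition, and take $r=0$. For a regular pair, Step 1 shows that the complex $C^\infty(\gS)[c][[b]]$ of Theorem \ref{thm:main} is quasi-isomorphic to the forms along the fibers of $\gZ\to\gS_\red$, with a perturbed de Rham differential. If $G$ is contractible, then Steps 2 and 3 also apply, and the conclusion of Theorem \ref{thm:comparison} holds for this complex.
\item Let $\gG=G$ be an ordinary compact group. Then $r=\int_G\kappa$ satisfies $r=\kappa(g)+\Ad_gr$, so Lemma \ref{lemma:basic} holds with $E$ replaced by a point. The basic subalgebra is $C^\infty(\gS)[[b]]^G$. Suppose only that the Koszul complex is exact in positive order; the quotient may be singular. The iteration in Step 1, with primitives averaged over $G$, shows that $F\mapsto F_0 \bmod\cI$ is a quasi-isomorphism of dg Poisson algebras onto $\cR$.
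\end{enumerate}
\end{remarks}

\section{Examples}\label{sec:examples}

\begin{example}[DGLAs]
Suppose that $\hd$ is linear. Then $\theta$ is linear in $p$, so $h=\theta(q,b)$ does not depend on $p$, and $q(t)=c$. The charge is
\[
\Omega=\Theta_+-\Theta_-+c^a\mu_a+\theta(c,b).
\]
This is the sum of the Hamiltonian, the BRST charge, and a term encoding the differential of $\g$. For $n=2$, it is the type of charge used in \cite{bc}.
\end{example}

\begin{example}[Poisson vector groups]
Let $n=1$, let $\g$ be abelian and concentrated in degree zero, and let $\hd$ be given by a Lie bracket on $\g^*$. Then $h=q^aA_a^e\,p_e$, where $A$ is the matrix of $\mathrm{ad}_b$ up to sign and transposition. The equation $\dot p=\lambda-Ap$, with endpoints $\mu_-$ and $\mu_+$, determines $\lambda$. The path $q$ vanishes when $c=0$, so Lemma \ref{lemma:variation} gives
\[
\Omega=\Theta_+-\Theta_-+c^a\Bigl(\frac{A}{1-e^{-A}}\,\mu_+-\frac{A}{e^{A}-1}\,\mu_-\Bigr)_a .
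\]
The two matrices describe the invariant vector fields of the dual group in exponential coordinates, in keeping with the role of that group in \cite{bcz}. They can have poles, so the charge need not be defined for all $b$.
\end{example}

\begin{example}[A curved group]
Let $\g$ be abelian, with basis $w,z$ of degrees $-n-1$ and $-n$. Let $\gG$ be its additive group, and let $y$ be the linear coordinate dual to $w$. Then $\kappa=y\,(p_z^2-1)$ is a homotopy Poisson structure that is not flat. By Theorem \ref{thm:levels}, the levels at which reduction is possible are $p_z=\pm1$. It is not possible at zero.
\end{example}

\begin{example}[An invariant ideal with no charge]\label{ex:obstruction}
At a regular level, the condition $Q\cI\subseteq\cI$ suffices for the existence of a charge \cite{bcz}. We show that it does not suffice at a singular level, so the $Q$-Hamiltonian hypothesis in Theorem \ref{thm:main} cannot be weakened to this condition.

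Let $\gS=T^*[1]\R^2$ with $\Theta=\partial_x\wedge\partial_y$, and let
\[
\rho=\bigl(y^2+\tfrac14x^4\bigr)\partial_x+x^2\partial_y .
\]
Rescale $\rho$ by a positive function, equal to $1$ near the origin, so as to make it complete. It then generates a Hamiltonian $\R$-action on $\gS$ with $\cI=(\rho)$. Before rescaling, $\{\Theta,\rho\}=\pm x^3\Theta=\mp x\,\rho\wedge\partial_x$. Hence $\cI$, which the rescaling does not change, is $Q$-invariant.

Suppose that $\Omega=\Theta+c\rho+O(b)$ satisfies $\{\Omega,\Omega\}=0$, even formally in $b$. Then $\Omega$ is a Poisson bivector in the variables $(x,y,b)$. Contract it with the volume form and divide by the coefficient of $db$. Near the origin, this gives an integrable $1$-form
\[
db+\beta_0+b\beta_1+b^2\beta_2+\cdots,\qquad\beta_0=\pm\bigl((y^2+\tfrac14x^4)\,dy-x^2dx\bigr),
\]
where the $\beta_i$ are $1$-forms in $x$ and $y$. Integrability implies the Godbillon--Vey relations
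\[
d\beta_0=\beta_0\wedge\beta_1,\qquad d\beta_1=2\,\beta_0\wedge\beta_2 .
\]
Write $\beta_1=A\,dx+B\,dy$. The first relation says that $x^3=-(y^2+\tfrac14x^4)A-x^2B$. Comparing terms of orders two and three, we find that $A=0$ and $B=-x$ modulo terms of order two. Thus $d\beta_1\neq0$ at the origin. Since $\beta_0$ vanishes there, this contradicts the second relation.
\end{example}

\end{document}
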